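\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ray}{\mathrm{r}}

\title{\bf Rate function and convergence domain of a two-dimensional SRBM: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Dai and Miyazawa's geometric description of the variational problem (VP) and the convergence domain of a two-dimensional semimartingale reflecting Brownian motion (SRBM). Their proof rests on the solution of the VP by Avram, Dai and Hasenbein and on an earlier analysis of the stationary distribution. Neither is used here. First, we read an optimal path off the Lagrange multipliers of two planar convex programs. Second, we write down one test function that bounds the cost of every path from below and is also a Lyapunov function for the SRBM. The same estimates give the large deviations principle for the stationary distribution.
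\end{abstract}

\section{Introduction}

An SRBM in the quadrant is specified by a covariance matrix $\Sigma$, a drift $\mu$ and a reflection matrix $R$. Dai and Miyazawa \cite{DM13} represent these data by an ellipse and two lines, from which they build two convex sets $\D^{(1)}$ and $\D^{(2)}$. They show that the support functions of these sets solve the VP of the SRBM, and that $\D^{(1)}\cap\D^{(2)}$ is the convergence domain of the stationary moment generating function. This is the first and central result of their paper, stated there as Theorems 3.1 and 3.2. We prove both theorems under the same hypotheses and the same numbers. We do not revisit their separate results on product form and boundary measures.

The proof in \cite{DM13} imports three substantial results. Two come from Avram, Dai and Hasenbein \cite{ADH}: the reduction of the VP to paths with two segments, and the explicit cost of such paths. The third is the convergence domain, derived in \cite{DM11} from a functional equation involving the boundary measures. These results are then matched with the geometry case by case. Harrison and Hasenbein \cite{HH} put the solution of \cite{ADH} in a simpler form. Franceschi and Kourkova \cite{FK} find the same exponents, within much finer asymptotics of the stationary density, by saddle point analysis on a Riemann surface.

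Our proof takes from the SRBM literature only the existence of the stationary process. It has two steps. The multiplier rule produces a two-segment path of the required cost, whether or not a face is reflective in the sense of \cite{ADH}. A test function with three terms then shows that no other path is cheaper, and also that the required exponential moments are finite. The Cameron--Martin formula along the optimal path shows that the domain is no larger. We need no path surgery, no boundary measures, and no division into the three categories of \cite{DM11}.

The tools have precedents. Ignatiouk-Robert describes quasipotentials of random walks in a half-space by support functions \cite{IR06}, and obtains convergence domains for random walks in the quadrant by Lyapunov functions \cite{IR23}. Sums of exponentials serve as Lyapunov functions in \cite{IRT}. Exponential smoothing of a minimum of linear functions is a device of Dupuis, Sezer and Wang \cite{DSW}, and subsolutions of the VP of an SRBM appear in \cite{LLW}. The inequalities in Lemma \ref{lem:pair} are a strict form of the fixed point relations in \cite{Mi,DM11}. What we add is the function \eqref{eq:f}, its double use, and the short construction of its exponents.

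Section \ref{sec:vp} defines the VP and Section \ref{sec:geo} states the results. Section \ref{sec:path} constructs the optimal paths, Section \ref{sec:test} constructs the test function, and Section \ref{sec:end} completes the proof.

\medskip\noindent{\bf Notation.} Inequalities between vectors, and the minimum $\alpha\wedge\beta$, are componentwise. The unit vectors are $e_1,e_2$, the columns of $R=(r_{ij})$ are $R^1,R^2$, and $F_i=\{z\in\R_+^2: z_i=0\}$. For real $a$, put $a^\pm=\max(\pm a,0)$.

\section{The SRBM and its variational problem}\label{sec:vp}

Throughout, $\Sigma$ is positive definite and
\begin{gather}
r_{11}>0,\qquad r_{22}>0,\qquad \det R>0,\label{eq:P}\\
r_{22}\mu_1-r_{12}\mu_2<0,\qquad r_{11}\mu_2-r_{21}\mu_1<0.\label{eq:stab}
\end{gather}
Under these conditions the SRBM exists and has a unique stationary distribution $\pi$ \cite{TW,HR,HH}. We work with its stationary version
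\[
Z(t)=Z(0)+\mu t+W(t)+RY(t)\in\R_+^2 .
\]
Here $W$ is a driftless Brownian motion with covariance $\Sigma$ in the underlying filtration, so it is independent of $Z(0)$. Each $Y_i$ is continuous, starts at $0$, is nondecreasing, and increases only when $Z_i=0$. Let $Z(\infty)$ have law $\pi$, and put
\[
\varphi(\theta)=\E e^{\br{\theta,Z(\infty)}},\qquad \D=\text{the interior of }\{\theta\in\R^2:\varphi(\theta)<\infty\}.
\]

A \emph{path to} $v\in\R_+^2$ is a triple $(x,y,z)$ on an interval $[0,T]$ with the following properties. The function $x$ is absolutely continuous with $x(0)=0$. The function $y$ is right continuous and nondecreasing with $y(0)=0$. Finally, $z=x+Ry\ge0$, $\int z_i\,dy_i=0$ for $i=1,2$, and $z(T)=v$. We do not assume that $x$ determines $(y,z)$. The \emph{cost} of the path is
\[
\int_0^T L(\dot x(t))\,dt,\qquad L(w)=\tfrac12\br{w-\mu,\Sigma^{-1}(w-\mu)}.
\]
The value $I(v)$ of the VP is the infimum of the costs of all paths to $v$. Replacing $x(t)$ by $x^u(t)=ux(t/u)$, and likewise $y$ and $z$, multiplies the endpoint and the cost by $u$. Hence $I(uv)=uI(v)$ for $u>0$.

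Condition \eqref{eq:P} says that $R$ is a P-matrix, which is equivalent \cite{FP} to
\begin{equation}\label{eq:sign}
\max_i w_i(Rw)_i>0\quad\text{for all } w\neq0.
\end{equation}
A jump $w$ of $y$ at time $t$ satisfies $w_i(Rw)_i=-w_iz_i(t-)\le0$ for both $i$, so $w=0$. Thus every path is continuous and of bounded variation.

A path has \emph{type} $i$ if $[0,T]$ splits into two consecutive intervals, possibly degenerate, such that $x$ is linear on each, $z$ stays in $F_{3-i}$ on the first, and $y$ is constant on the second. Let $I^{(i)}(v)$ be the infimum of the costs of paths of type $i$ to $v$.

\begin{remark}
This is the class described in words in \cite[Section 2]{DM13}. For $i=1$, the formula displayed there also requires a nondegenerate second interval and a first velocity $c$ of $x$ with $c_2<0$. Neither changes the infimum: append a short pause, and subtract a small multiple of $R^2$ from $c$. The further condition $c_1>0$ printed there must be read as applying to the velocity of $z$. Indeed, for $\Sigma$ the identity, $\mu=(-2,1)$, $R^1=(1,-1)$ and $R^2=(2,1)$, the optimal $c$ is $(-2/5,-11/5)$.
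\end{remark}

\section{Geometric objects and main results}\label{sec:geo}

\subsection{The ellipse and the two domains}

Put
\begin{gather*}
\gamma(\theta)=-\tfrac12\br{\theta,\Sigma\theta}-\br{\mu,\theta},\qquad \gamma_i(\theta)=\br{R^i,\theta},\qquad n(\theta)=\Sigma\theta+\mu=-\nabla\gamma(\theta),\\
\Gamma=\{\theta:\gamma(\theta)>0\},\qquad \Gamma_i=\{\theta\in\Gamma:\gamma_{3-i}(\theta)<0\}.
\end{gather*}
The set $\Gamma$ is the inside of an ellipse through $0$. By \eqref{eq:P} and \eqref{eq:stab}, the line $\gamma_{3-i}=0$ meets the ellipse at a second point $\theta^{(i,\ray)}$, and $\theta^{(i,\ray)}_i>0$. In particular, $\Gamma_i$ is nonempty and $0\in\overline\Gamma_i$. Let $\tilde\theta^{(i,\ray)}$ be the other point of the ellipse with the same $i$th coordinate as $\theta^{(i,\ray)}$, or $\theta^{(i,\ray)}$ itself if there is no other.

Let $\theta^{(i,\Gamma)}$ maximize $\theta_i$ over $\overline\Gamma_i$. It is the maximizer of $\theta_i$ over $\overline\Gamma$ if that point lies in $\overline\Gamma_i$, and it is $\theta^{(i,\ray)}$ otherwise. Put $s_i=\theta^{(i,\Gamma)}_i>0$ and $s=(s_1,s_2)$, and define
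\[
G_i=\{\theta\in\Gamma:\theta_i<s_i\},\qquad
\D^{(i)}=\{\theta\in\R^2:\theta<\theta'\text{ for some }\theta'\in G_i\}.
\]
The set $\D^{(i)}$ is open and convex, contains $G_i$, and is stable under decreasing coordinates. Its support function is infinite outside $\R_+^2$. For $v\in\R_+^2$ it is the continuous function
\begin{equation}\label{eq:h}
h_i(v)=\sup_{\theta\in G_i}\br{v,\theta}=\max\{\br{v,\theta}:\gamma(\theta)\ge0,\ \theta_i\le s_i\}.
\end{equation}
Finally, let $\tau_j=\sup\{\theta_j:\theta\in\D^{(1)}\cap\D^{(2)}\}$. Since $\alpha\wedge\beta\in\D^{(1)}\cap\D^{(2)}$ whenever $\alpha\in G_1$ and $\beta\in G_2$, we have
\begin{equation}\label{eq:tau}
\tau_j=\min(h_1(e_j),h_2(e_j)),\qquad 0<\tau\le s.
\end{equation}
Positivity holds because small positive multiples of $\theta^{(j,\ray)}$ lie in $G_1\cap G_2$.

\subsection{Rate function and convergence domain}

\begin{theorem}\label{thm:1}
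Assume \eqref{eq:P} and \eqref{eq:stab}. For $v\in\R_+^2$ and $i=1,2$,
\[
I^{(i)}(v)=\sup\{\br{v,\theta}:\theta\in\D^{(i)}\}.
\]
\end{theorem}

\begin{theorem}\label{thm:2}
Assume \eqref{eq:P} and \eqref{eq:stab}.

{\rm(a)} $\D=\D^{(1)}\cap\D^{(2)}$.

{\rm(b)} For $v\in\R_+^2$,
\[
I(v)=\min(I^{(1)}(v),I^{(2)}(v))=
\begin{cases}
\min\bigl(\br{v,\tilde\theta^{(1,\ray)}},\br{v,\tilde\theta^{(2,\ray)}}\bigr),&\tau\in\Gamma,\\
\sup\{\br{v,\theta}:\theta\in\D\},&\tau\notin\Gamma.
\end{cases}
\]
In particular, $I(e_j)=\tau_j$ for $j=1,2$.
\end{theorem}

The next statement is a by-product and is not needed for the theorems. It is recorded as a conjecture in \cite{HH,DM13}, and is proved for special reflection matrices in \cite{Ma,DR}.

\begin{corollary}\label{cor:ldp}
Assume \eqref{eq:P} and \eqref{eq:stab}. As $u\to\infty$, $Z(\infty)/u$ satisfies the large deviations principle on $\R_+^2$ with speed $u$ and rate function $I$.
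\end{corollary}

\section{Optimal paths from Lagrange multipliers}\label{sec:path}

Completing the square gives
\begin{equation}\label{eq:young}
L(w)\ge\br{\theta,w}+\gamma(\theta),\qquad\text{with equality when }w=n(\theta).
\end{equation}
Hence, along any path and for any $\theta\in\overline\Gamma$, which may vary continuously with time,
\begin{equation}\label{eq:basic}
\br{\theta,dz}\le L(\dot x)\,dt+\gamma_1(\theta)\,dy_1+\gamma_2(\theta)\,dy_2 .
\end{equation}

We use the multiplier rule in the following form \cite[Section 28]{Ro}. Suppose that a linear function is maximized subject to finitely many smooth convex constraints $g_k\le0$, and that some point satisfies them all strictly. Then, at a maximizer, its gradient is a nonnegative combination of the gradients of the active constraints.

\begin{proof}[Proof of Theorem \ref{thm:1}]
By symmetry, take $i=1$. Write $b=\theta^{(1,\Gamma)}$, and let $\theta$ attain the maximum in \eqref{eq:h}.

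Consider a path of type 1 whose first interval ends at $ae_1$. If $a>0$, then $y_1$ is constant from the last visit to $0$ in that interval until its end. Since $\gamma_2(b)\le0$, inequality \eqref{eq:basic} shows that the first interval costs at least $\br{b,ae_1}=as_1$. This bound is trivial if $a=0$. By \eqref{eq:basic} again, the second interval costs at least $\br{\theta,v-ae_1}$. As $\theta_1\le s_1$, the total is at least $\br{\theta,v}=h_1(v)$.

For the converse, apply the multiplier rule to the programs that define $b$ and $\theta$. They are strictly feasible because $\Gamma_1$ and $G_1$ are nonempty. We obtain $t_0,\ell,t_1,a\ge0$ with
\begin{align*}
e_1&=t_0\,n(b)+\ell R^2, & t_0\gamma(b)&=\ell\gamma_2(b)=0,\\
v&=t_1\,n(\theta)+ae_1, & t_1\gamma(\theta)&=a(s_1-\theta_1)=0.
\end{align*}
Here $t_0>0$, because $r_{22}>0$ prevents $e_1=\ell R^2$.

These equations describe a path with $y_1\equiv0$. For a time $at_0$, take $\dot x=n(b)$ and $\dot y_2=\ell/t_0$, so that $z$ moves along $F_2$ from $0$ to $ae_1$. Then, for a time $t_1$, take $\dot x=n(\theta)$ and $\dot y_2=0$, so that $z$ moves straight to $v$. By the equality case of \eqref{eq:young}, the cost is
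\[
a\br{b,e_1-\ell R^2}+\br{\theta,v-ae_1}=a(s_1-\theta_1)+\br{\theta,v}=h_1(v).\qedhere
\]
\end{proof}

\section{A test function}\label{sec:test}

Fix $\alpha\in G_1$ and $\beta\in G_2$. Our aim is to control $\min(\br{\alpha,z},\br{\beta,z})$. The reflection may increase this quantity, so we add two exponentials, each of which dominates on one face and is decreased by the reflection there. The first lemma supplies their exponents.

\begin{lemma}\label{lem:pair}
For every $w<\tau$ there are $\xi\in\Gamma_1$ and $\eta\in\Gamma_2$ such that
\[
\xi_1>\max(w_1,\eta_1),\qquad \eta_2>\max(w_2,\xi_2).
\]
\end{lemma}

\begin{proof}
The set $G_2$ is convex and has $0$ in its closure. By \eqref{eq:tau}, it therefore contains a point with first coordinate in $(w_1^+,\tau_1)$. This point is also in $G_1$, since $\tau_1\le s_1$. Symmetrically, $G_1\cap G_2$ contains a point with second coordinate greater than $w_2^+$. Of these two points, let $\rho$ be a rightmost one and $\rho'$ a highest one; they may coincide.

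Since $0<\rho_1<s_1$, the vertical chord of $\Gamma$ through $\rho$ meets $\Gamma_1$. Since $r_{22}>0$, the function $\gamma_2$ decreases as we go down this chord. So the chord contains a point $\xi\in\Gamma_1$ strictly below $\rho$. Symmetrically, the horizontal chord through $\rho'$ contains a point $\eta\in\Gamma_2$ strictly to the left of $\rho'$. Then
\[
\xi_1=\rho_1\ge\rho_1'>\eta_1,\qquad \eta_2=\rho_2'\ge\rho_2>\xi_2,
\]
and $\xi_1>w_1$, $\eta_2>w_2$.
\end{proof}

Apply the lemma to $w=\alpha\wedge\beta$, which lies in the open set $\D^{(1)}\cap\D^{(2)}$ and so satisfies $w<\tau$. Define
\begin{equation}\label{eq:f}
f(z)=e^{\br{\xi,z}}+e^{\br{\eta,z}}+\frac{1}{e^{-\br{\alpha,z}}+e^{-\br{\beta,z}}}.
\end{equation}
The last term lies between $\frac12$ and $1$ times $\exp\min(\br{\alpha,z},\br{\beta,z})$. Let $\A=\frac12\sum_{j,k}\Sigma_{jk}\partial_j\partial_k+\br{\mu,\nabla}$.

\begin{lemma}\label{lem:f}
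There are a compact set $K\subset\Gamma$ and constants $c>0$ and $m>f(0)$ such that

{\rm(i)} $\nabla\log f\in K$ and $\A f\le-cf$ everywhere;

{\rm(ii)} $\br{R^i,\nabla f(z)}\le0$ whenever $z\in F_i$ and $f(z)\ge m$, for $i=1,2$.
\end{lemma}

\begin{proof}
Let $K$ be the convex hull of $\alpha,\beta,\xi,\eta$, and let $c=\min_K\gamma>0$. Each of the three terms of $f$ has the form $e^\psi$, with $\psi$ concave and $\nabla\psi\in K$. For such a term,
\[
\A e^\psi=\bigl(\tfrac12\operatorname{tr}(\Sigma\nabla^2\psi)-\gamma(\nabla\psi)\bigr)e^\psi\le-ce^\psi .
\]
Moreover, $\nabla\log f$ is the average of the three gradients $\nabla\psi$, weighted by the terms. This proves (i).

At $z=re_1\in F_2$, the second and third terms are at most $e^{\eta_1r}$ and $e^{w_1r}$. Both are $o(e^{\xi_1r})$ as $r\to\infty$, so $\br{R^2,\nabla\log f(re_1)}\to\gamma_2(\xi)<0$. Likewise, $\br{R^1,\nabla\log f(re_2)}\to\gamma_1(\eta)<0$. Thus the inequality in (ii) holds outside a compact set, which we may take to contain $0$. Choose $m$ greater than the maximum of $f$ on that set.
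\end{proof}

We now apply $f$ twice, once to a deterministic path and once to the SRBM.

\begin{lemma}\label{lem:two}
For all $\alpha\in G_1$ and $\beta\in G_2$,

{\rm(a)} $I(v)\ge\min(\br{\alpha,v},\br{\beta,v})$ for every $v\in\R_+^2$;

{\rm(b)} $\E\exp\min(\br{\alpha,Z(\infty)},\br{\beta,Z(\infty)})<\infty$.
\end{lemma}

\begin{proof}
(a) Take any path to $v$. After the last time at which $f(z)\le m$, use \eqref{eq:basic} with $\theta=\nabla\log f(z(t))$. By Lemma \ref{lem:f}(ii), the terms in $dy_1$ and $dy_2$ are nonpositive, so $d\log f(z)\le L(\dot x)\,dt$. Hence $\log f(v)\le\log m+I(v)$, which gives
\[
\min(\br{\alpha,v},\br{\beta,v})\le\log(2m)+I(v).
\]
Replace $v$ by $uv$, divide by $u$, and let $u\to\infty$.

(b) For $N>m+1$, choose $g\in C^2(\R_+)$ as follows. Its derivative vanishes outside $[m,N+1]$, rises from $0$ to $1$ on $[m,m+1]$ in a way that does not depend on $N$, equals $1$ on $[m+1,N]$, and decreases on $[N,N+1]$. Put $V=g(f)$. By Lemma \ref{lem:f}, both $V$ and $\nabla V$ are bounded, $\br{R^i,\nabla V}\le0$ on all of $F_i$, and
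\[
\A V=g'(f)\A f+\tfrac12g''(f)\br{\nabla f,\Sigma\nabla f}\le-cf\,g'(f)+M.
\]
The constant $M$ does not depend on $N$, because $g''(f)$ can be positive only where $f\le m+1$, and $\|\nabla f\|/f$ is bounded. It\^o's formula now gives
\[
V(Z(1))-V(Z(0))\le\int_0^1\br{\nabla V(Z),dW}+\int_0^1\bigl(M-cf(Z)\,g'(f(Z))\bigr)dt .
\]
By stationarity, taking expectations yields $\int_{\{m+1\le f\le N\}}f\,d\pi\le M/c$. Letting $N\to\infty$ shows that $f$ is $\pi$-integrable.
\end{proof}

\section{Convergence domain and rate function}\label{sec:end}

One more estimate is needed: the SRBM follows the path of Section \ref{sec:path} with the probability predicted by its cost.

\begin{lemma}\label{lem:low}
Let $v>0$, $\epsilon>0$ and $i\in\{1,2\}$. There is $p>0$ such that, for all large $u$,
\[
\Pp(\|Z(\infty)-uv\|\le\epsilon u)\ge p\,e^{-uh_i(v)} .
\]
\end{lemma}

\begin{proof}
Take $i=1$. We first note that, for every $\delta>0$, the numbers
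\[
p_1=\Pp(\|Z(0)-e_1\|\le\delta),\qquad p_2=\Pp(\|W(t)\|\le\delta(1+t)\text{ for all }t\ge0)
\]
are positive. Each $Z_j$ has quadratic variation $\Sigma_{jj}t$, so it spends zero time at $0$ by the occupation times formula. Thus $\pi$ is carried by the open quadrant. From any point there, Brownian motion has positive probability of being in a given interior ball at time $1$ without having touched the boundary. Stationarity gives $p_1>0$. Next, since $W(t)/t\to0$, there is $t_0$ for which the event that $\|W(t)-W(t_0)\|\le\delta t$ for all $t\ge t_0$ has positive probability. So does the independent event $\max_{t\le t_0}\|W(t)\|\le\delta$. Hence $p_2>0$.

Let $(x,y,z)$, on $[0,T]$, be the path to $v$ built in Section \ref{sec:path}. It has $y_1\equiv0$, and $z_1(t)\ge\kappa t$ for some $\kappa>0$ because $v_1>0$. Its rescaling $(x^u,y^u,z^u)$ has the same two properties and costs $uh_1(v)$. Consider the event
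\[
A=\bigl\{\|Z(0)-e_1\|\le\delta,\quad \|\mu t+W(t)-x^u(t)\|\le\delta(1+t)\ \text{ for all }t\le uT\bigr\}.
\]
The Cameron--Martin density for the shift $x^u(t)-\mu t$ is $e^{-uh_1(v)-S}$, where $S$ is a Wiener integral. The tube $\|W(t)\|\le\delta(1+t)$ is invariant under $W\mapsto-W$, so on it we may replace $e^{-S}$ by $\cosh S\ge1$. (This is the classical shift inequality for symmetric sets.) Therefore $\Pp(A)\ge p_1p_2\,e^{-uh_1(v)}$.

Up to the first zero of $Z_1$ we have $Y_1=0$, and the one-dimensional reflection formula gives
\[
r_{22}Y_2(t)=\max_{t'\le t}\bigl(Z_2(0)+\mu_2t'+W_2(t')\bigr)^-,\qquad r_{22}\,y_2^u(t)=\max_{t'\le t}\bigl(x^u_2(t')\bigr)^- .
\]
On $A$, up to that zero and for $t\le uT$, it follows that
\begin{equation}\label{eq:tube}
\|Z(t)-e_1-z^u(t)\|\le C\delta(1+t),\qquad C=2(1+\|R^2\|/r_{22}).
\end{equation}
Fix $\delta$ with $C\delta<\min(1,\kappa,\epsilon/T)$. Then \eqref{eq:tube} gives $Z_1(t)\ge1+\kappa t-C\delta(1+t)>0$, so $Z_1$ has no zero in $[0,uT]$. Hence \eqref{eq:tube} holds at $t=uT$, and $\|Z(uT)-uv\|\le\epsilon u$ on $A$ for large $u$. Since $Z(uT)$ has law $\pi$, the lemma follows.
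\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(a) Let $\theta\in\D^{(1)}\cap\D^{(2)}$. Then $\theta<\alpha\wedge\beta$ for some $\alpha\in G_1$ and $\beta\in G_2$, so $\varphi(\theta)<\infty$ by Lemma \ref{lem:two}(b). The intersection is open, so it is contained in $\D$.

Conversely, let $\varphi(\theta)<\infty$. For $v>0$ and large $u$, Lemma \ref{lem:low} gives
\[
\varphi(\theta)\ge p\exp\bigl\{u\bigl(\br{\theta,v}-\epsilon\|\theta\|-h_i(v)\bigr)\bigr\}.
\]
Letting $u\to\infty$ and then $\epsilon\to0$, we get $\br{\theta,v}\le h_i(v)$. By continuity this holds for all $v\ge0$, so $\theta$ lies in the closure of $\D^{(i)}$. Since $\D^{(i)}$ is open and convex, taking interiors gives $\D\subset\D^{(i)}$.

(b) Theorem \ref{thm:1} gives $I\le\min(I^{(1)},I^{(2)})=\min(h_1,h_2)$. Taking the supremum over $\alpha$ and $\beta$ in Lemma \ref{lem:two}(a) gives the reverse inequality. Then $I(e_j)=\tau_j$ by \eqref{eq:tau}. It remains to evaluate $\min(h_1,h_2)$.

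\emph{Suppose that $\tau\notin\Gamma$.} Put $d=\sup_{\theta\in\D}\br{v,\theta}$, so that $d\le I(v)$ by (a). If $d<I(v)$, choose $\alpha\in G_1$ and $\beta\in G_2$ with $\br{v,\alpha}>d$ and $\br{v,\beta}>d$. The segment $[\alpha,\beta]\subset\Gamma$ then misses $G_1\cap G_2\subset\D$. Hence $\alpha_1<s_1\le\beta_1$, and the segment meets the line $\theta_1=s_1$ at a height of at least $s_2$. The point $(s_1/\beta_1)\beta\in\Gamma$ lies on the same line at a height below $s_2$. By convexity, $s\in\Gamma$. But then $s$ is in the closure of $G_1\cap G_2$, so $\tau=s\in\Gamma$, a contradiction. Thus $I(v)=d$.

\emph{Suppose that $\tau\in\Gamma$.} If $\tau_1<s_1$, then $\tau+(\epsilon,-\epsilon)\in G_1\cap G_2$ for small $\epsilon>0$, contrary to the definition of $\tau_1$. By symmetry, $\tau=s$. As $s\in\Gamma$, the point $\theta^{(1,\Gamma)}$ is not the rightmost point of the ellipse. It therefore equals $\theta^{(1,\ray)}$, which is an end of the vertical chord through $s$. It is the lower end, since otherwise $s$ would lie in the open set $\Gamma_1$, contrary to the definition of $s_1$. So $P=\tilde\theta^{(1,\ray)}$ is the upper end of this chord. Likewise, $Q=\tilde\theta^{(2,\ray)}$ is the right end of the horizontal chord through $s$, and $Q_1>s_1$.

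By \eqref{eq:h}, $h_1(v)\ge\br{v,P}$ and $h_2(v)\ge\br{v,Q}$. By symmetry we may assume $\br{v,P}\le\br{v,Q}$, and it suffices to show $h_1(v)\le\br{v,P}$. For $\theta\in G_1$, the open segment from $\theta$ to $Q$ crosses the vertical chord at a point $\rho\le P$. Thus $\br{v,\rho}\le\br{v,P}\le\br{v,Q}$, and linearity along the segment gives $\br{v,\theta}\le\br{v,\rho}\le\br{v,P}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ldp}]
The lower bound for open sets follows from Lemma \ref{lem:low} and the continuity of $I=\min(h_1,h_2)$.

For the upper bound, apply \eqref{eq:sign} to $w=-R^{-1}\mu>0$ to see that $\mu$ has a negative coordinate. Hence $G_1\cap G_2$ contains a small positive vector, and $I(v)>0$ for $v\ne0$. Fix $\lambda\in(0,1)$. Each unit vector in $\R_+^2$ has a neighborhood on which $\lambda I\le\min(\br{\alpha,\cdot},\br{\beta,\cdot})$ for some $\alpha\in G_1$ and $\beta\in G_2$. Compactness, homogeneity and Lemma \ref{lem:two}(b) give $\E e^{\lambda I(Z(\infty))}<\infty$. For any Borel set $B\subset\R_+^2$, Markov's inequality yields
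\[
\Pp(Z(\infty)\in uB)\le\E e^{\lambda I(Z(\infty))}\,\exp\bigl(-\lambda u\inf\nolimits_BI\bigr).
\]
Take logarithms, divide by $u$, and let $u\to\infty$ and then $\lambda\uparrow1$.
\end{proof}

\end{document}
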